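\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\Cl}{C_{\lambda}^*(\Gamma)}
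\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}

\title[Intermediate subalgebras are essentially crossed products]{Intermediate subalgebras of $C^*$-simple group actions are essentially crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a $C^*$-simple group $\Gamma$ act on a unital $C^*$-algebra $\cA$ which is $\Gamma$-simple and has an amenable trace. This covers all minimal actions on compact spaces and all actions on simple nuclear $C^*$-algebras with a trace. We prove that every intermediate $C^*$-algebra $\cB$, $\Cl\subseteq\cB\subseteq\cA\rtimes_r\Gamma$, has the same injective envelope as the crossed product of the algebra generated by its Fourier coefficients. If $\cB$ is the range of a conditional expectation, it is equal to this crossed product. Each of these statements characterizes $C^*$-simplicity. Moreover, the coefficient algebra and the action on it are invariants of the abstract inclusion $\Cl\subseteq\cB$. No approximation property is assumed.
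\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let a countable discrete group $\Gamma$ act on a unital $C^*$-algebra $\cA$. By an \emph{intermediate algebra} we mean a $C^*$-algebra $\cB$ with $\Cl\subseteq\cB\subseteq\cA\rtimes_r\Gamma$. Amrutam \cite{Amr} proved that all intermediate algebras are crossed products when $\Gamma$ has the approximation property (AP) and Powers averaging can be carried out inside the kernel of the action. For faithful actions this conclusion fails, even for a minimal action of a free group (see the appendix). We show that it nevertheless holds up to an essential extension, for every $C^*$-simple group, under the following mild condition. Amenable traces are recalled in Section \ref{sec:proof}; on a nuclear $C^*$-algebra every tracial state is amenable.

\begin{defn*}
The action $\Gamma\curvearrowright\cA$ is \emph{tracially recurrent} if for every non-zero $a\in\cA$ there is an amenable tracial state $\tau$ on $\cA$ such that $\tau(aa^*)>0$ and the weak$^*$ closure of the orbit of $\tau$ is a minimal $\Gamma$-space.
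\end{defn*}

This is automatic if $\cA$ has an amenable trace and is \emph{$\Gamma$-simple}, that is, has no non-trivial invariant closed ideals (Proposition \ref{prop:examples}). In particular, it holds for every minimal action on a compact space, and for every action on a UHF algebra, an irrational rotation algebra or the Jiang--Su algebra. No invariant trace is required.

Let $\bE:\cA\rtimes_r\Gamma\to\cA$ be the canonical expectation, and let $y_t=\bE(y\lambda_t^*)$, $t\in\Gamma$, be the Fourier coefficients of $y\in\cA\rtimes_r\Gamma$. For an intermediate algebra $\cB$, put
\[
\cA_{\cB}=C^*(\bE(\cB)),\qquad \hB=\{y\in\cA\rtimes_r\Gamma:\ y_t\in\cA_{\cB}\text{ for all }t\in\Gamma\}.
\]
Then $\hB$ is a $C^*$-algebra containing both $\cB$ and $\cA_{\cB}\rtimes_r\Gamma$. If $\Gamma$ has the AP, then $\hB=\cA_{\cB}\rtimes_r\Gamma$ by \cite[Proposition 3.4]{Suz17}.

A unital inclusion $\cB\subseteq\cD$ is \emph{essential} if every unital completely positive (ucp) map on $\cD$ which is completely isometric on $\cB$ is completely isometric on $\cD$. In that case the injective envelope of $\cD$ is also the injective envelope of $\cB$ \cite{Ham}.

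\begin{theorem}\label{thm:main}
Let $\Gamma$ be a $C^*$-simple group, let $\Gamma\curvearrowright\cA$ be tracially recurrent, and let $\cB$ be any intermediate algebra.
\begin{enumerate}
\item[(i)] The inclusions $\cB\subseteq\hB$ and $\cA_{\cB}\rtimes_r\Gamma\subseteq\hB$ are essential. Thus $\cB$ and $\cA_{\cB}\rtimes_r\Gamma$ have the same injective envelope.
\item[(ii)] If there is a conditional expectation from $\cA\rtimes_r\Gamma$ onto $\cB$, then $\cB=\cA_{\cB}\rtimes_r\Gamma$.
\end{enumerate}
\end{theorem}

The next result says that the maps between intermediate algebras also come from the coefficients. It needs no assumption on the action in the domain.

\begin{theorem}\label{thm:maps}
Let $\Gamma\curvearrowright\cA$ be as in Theorem \ref{thm:main}, and let $\cC$ be any unital $\Gamma$-$C^*$-algebra. Let $\cS\subseteq\cC\rtimes_r\Gamma$ be a $\Cl$-subbimodule and $\Phi:\cS\to\cA\rtimes_r\Gamma$ a completely bounded $\Cl$-bimodule map. Then there is a unique map $\phi:\bE(\cS)\to\cA$ such that
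\[
\Phi(b)_t=\phi(b_t)\qquad(b\in\cS,\ t\in\Gamma).
\]
It is linear and equivariant, and $\|\phi\|_{cb}\le\|\Phi\|_{cb}$. If $\cS$ is an intermediate algebra and $\Phi$ is a unital $*$-homomorphism, then $\phi$ extends to an equivariant $*$-homomorphism $C^*(\bE(\cS))\to\cA$.
\end{theorem}

Consequently, among tracially recurrent actions, the $\Gamma$-algebra $\cA_{\cB}$ depends only on $\cB$ and its copy of $\Gamma$, and not on the ambient crossed product. In particular, two such actions are conjugate as soon as their crossed products are isomorphic by a map fixing $\Cl$ pointwise. Unlike in Landstad duality, the map need not be assumed to respect the dual coactions.

The assumption on the group cannot be weakened.

\begin{theorem}\label{thm:char}
The following are equivalent for a countable group $\Gamma$.
\begin{enumerate}
\item $\Gamma$ is $C^*$-simple.
\item For every $\Gamma$-simple unital $\Gamma$-$C^*$-algebra with an amenable trace, every intermediate algebra $\cB$ is essential in $\hB$.
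\item For every such $\Gamma$-$C^*$-algebra, every intermediate algebra which is the range of a conditional expectation is the crossed product of an invariant subalgebra.
\end{enumerate}
\end{theorem}

The trace is needed as well: Theorem \ref{thm:main} fails for some action on each unital Kirchberg algebra (Proposition \ref{prop:notrace}). We also prove a version for injective von Neumann algebras (Theorem \ref{thm:vN}).

The earlier descriptions of intermediate algebras that we know of impose special dynamics. These include a large kernel or an odometer \cite{Amr}, freeness conditions \cite{Suz20,AHS}, uniform rigidity \cite{AGG}, and boundaries of lattices in products of rank one groups \cite{HLB}. For von Neumann algebras, Chifan and Flood \cite{CF} treat weakly compact actions of non-inner amenable groups on abelian algebras. Where they apply, those results give equality for all intermediate algebras, so they are not contained in ours. We also do not decide when $\hB=\cA_{\cB}\rtimes_r\Gamma$ in the absence of the AP. For $\mathrm{SL}_3(\mathbb{Z})$ acting on its flag manifold, the case $\cA_{\cB}=\mathbb{C}$ is equivalent to the invariant translation approximation property \cite{HLB}, and we leave it open.

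As in \cite{Amr}, the proof rests on Powers averaging and the norm estimate of \cite{AK}. We apply them to $c\otimes\overline{c}$ instead of $c$, and use amenable traces to keep the averages away from zero. The strategy of studying equivariant maps into an injective object comes from \cite{KK,BKKO,KS}. A related combination of hypertraces and boundary theory was used in \cite{AHO} for invariant amenable von Neumann subalgebras.

\section{Proof of the main theorems}\label{sec:proof}

We write actions as $s.a$, and $\Gamma$ acts on crossed products by conjugation. If $\cA\subseteq\bB(\cH)$, we represent $\cA\rtimes_r\Gamma$ on $\ell^2(\Gamma,\cH)$ in the usual way. The matrix of $y\in\cA\rtimes_r\Gamma$ is then $[\bE(\lambda_g^*y\lambda_h)]_{g,h\in\Gamma}$, so $y$ is determined by its Fourier coefficients. Approximation by finite sums gives the norm convergent expansion
\begin{equation}\label{eq:parseval}
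\bE(yz^*)=\sum_{t\in\Gamma}y_t(z_t)^*.
\end{equation}
For an intermediate algebra $\cB$, the space $\bE(\cB)$ is self-adjoint and invariant, and it contains all Fourier coefficients of elements of $\cB$. Together with \eqref{eq:parseval}, this shows that $\hB$ is a $C^*$-algebra containing $\cB$.

Tensor products are minimal, and $\overline{\cA}$ is the conjugate $C^*$-algebra. A tracial state $\tau$ on $\cA$ is \emph{amenable} if $x\otimes\overline{y}\mapsto\tau(xy^*)$ extends to a state on $\cA\otimes\overline{\cA}$. Amenable traces form a weak$^*$ compact set which is invariant under automorphisms. By a theorem of Connes and Kirchberg \cite[Theorem 6.2.7]{BO}, $\tau$ is amenable if and only if there is a net of ucp maps $\rho_n:\cA\to\mathbb{M}_{k(n)}$ such that, for all $a\in\cA$,
\begin{equation}\label{eq:amenable}
\tr(\rho_n(a))\to\tau(a),\qquad \tr\big(\rho_n(aa^*)-\rho_n(a)\rho_n(a)^*\big)\to0.
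\end{equation}

If $\Gamma$ is $C^*$-simple, then for every finite $F\subseteq\Gamma\setminus\{e\}$ and $\epsilon>0$ one can find $s_1,\ldots,s_m\in\Gamma$ with
\begin{equation}\label{eq:powers}
\Big\|\frac1m\sum_{j=1}^m\lambda_{s_jts_j^{-1}}\Big\|<\epsilon\qquad(t\in F).
\end{equation}
This is due to Haagerup \cite[Theorem 4.5]{Haa} and Kennedy \cite{Ken}. If $\Gamma$ only has trivial amenable radical, the same holds for one-element sets $F$ \cite[Section 4]{Haa}.

\begin{lemma}\label{lem:estimate}
Let $\varphi$ be a complete contraction from $\cC\rtimes_r\Gamma$ into a $C^*$-algebra $\cL$. Let $a_1,\ldots,a_m\in\cC$ be contractions, let $t_1,\ldots,t_m\in\Gamma$, and put $c_j=\varphi(a_j\lambda_{t_j})$. Then
\[
\Big\|\sum_{j=1}^m c_j\otimes\overline{c_j}\Big\|\le\Big\|\sum_{j=1}^m\lambda_{t_j}\Big\|.
\]
\end{lemma}

\begin{proof}
Identify $(\cC\rtimes_r\Gamma)\otimes\overline{\cL}$ with $(\cC\otimes\overline{\cL})\rtimes_r\Gamma$, where $\Gamma$ acts trivially on $\overline{\cL}$. The contraction $\varphi\otimes\id$ sends $y=\sum_j(a_j\otimes\overline{c_j})\lambda_{t_j}$ to $\sum_jc_j\otimes\overline{c_j}$. Each $a_j\otimes\overline{c_j}$ is a contraction, so for every vector $\xi$ in the regular representation,
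\[
\|(y\xi)(g)\|\le\sum_j\|\xi(t_j^{-1}g)\|\qquad(g\in\Gamma).
\]
Hence $\|y\|\le\|\sum_j\lambda_{t_j}\|$.
\end{proof}

To handle an arbitrary intermediate algebra, we must extend maps from it to the whole crossed product. This requires an injective target, while Lemma \ref{lem:estimate} is useful when the target has enough amenable traces. The next proposition provides both, at the price of embedding $\cA$ only in a quotient of the target.

\begin{prop}\label{prop:target}
Let $\Gamma$ be $C^*$-simple and let $\Gamma\curvearrowright\cA$ be tracially recurrent. There are a unital $\Gamma$-$C^*$-algebra $\cL$, an equivariant ucp map $R:\cA\to\cL$ and a quotient $*$-homomorphism $q:\cL\to\cL/\cJ$ with the following properties.
\begin{enumerate}
\item[(a)] Every equivariant complete contraction from an invariant subspace of a $\Gamma$-$C^*$-algebra $\cD$ into $\cL$ extends to an equivariant complete contraction $\cD\to\cL$.
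\item[(b)] The map $\iota=q\circ R$ is an injective $*$-homomorphism.
\item[(c)] For every unital $\Gamma$-$C^*$-algebra $\cC$ and every equivariant complete contraction $\varphi:\cC\rtimes_r\Gamma\to\cL$, we have $q\circ\varphi=q\circ\varphi\circ\bE$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cP=\prod_\rho\mathbb{M}_{k(\rho)}$, where $\rho$ runs over all ucp maps $\rho:\cA\to\mathbb{M}_{k(\rho)}$ into matrix algebras. Let $\cL=\ell^\infty(\Gamma,\cP)$, with the action $(s.x)(g)=x(s^{-1}g)$, and put
\[
R(a)(g)=\big(\rho(g^{-1}.a)\big)_\rho .
\]
The map $R$ is ucp and equivariant.

(a) An equivariant map $\varphi$ into $\cL$ satisfies $\varphi(y)(g)=\varphi_0(g^{-1}.y)$, where $\varphi_0(y)=\varphi(y)(e)$. By the Arveson--Wittstock theorem, $\varphi_0$ extends to a complete contraction $\cD\to\cP$. The same formula then defines the required extension of $\varphi$.

(b) Let $\Sigma_0$ be the set of amenable tracial states $\sigma$ on $\cL$ such that
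\[
\sigma(R(aa^*))=\sigma(R(a)R(a)^*)\qquad(a\in\cA).
\]
This set is compact and invariant. Let $\Sigma$ be the union of its minimal closed invariant subsets, and define the closed two-sided ideal
\[
\cJ=\{x\in\cL:\ \sigma(xx^*)=0\text{ for all }\sigma\in\Sigma\}.
\]
For each $a\in\cA$, the element $R(aa^*)-R(a)R(a)^*$ is positive and is annihilated by $\Sigma$, so it lies in $\cJ$. Thus the multiplicative domain of $\iota$ is all of $\cA$.

Let $a\ne0$, and choose an amenable trace $\tau$ with minimal orbit closure $T$ and $\tau(aa^*)>0$. Take $\rho_n$ as in \eqref{eq:amenable}. The traces $x\mapsto\tr(x(e)_{\rho_n})$ on $\cL$ are amenable. Any cluster point $\sigma$ of this net belongs to $\Sigma_0$ and satisfies $\sigma\circ R=\tau$. Hence the compact invariant set $\{\sigma\in\Sigma_0:\sigma\circ R\in T\}$ is non-empty, and it contains a minimal set. The image of that set under $\sigma\mapsto\sigma\circ R$ is all of $T$, because $T$ is minimal. So $\tau=\sigma\circ R$ for some $\sigma\in\Sigma$. Then $\sigma(R(a)R(a)^*)=\tau(aa^*)>0$, which gives $\iota(a)\neq0$.

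(c) It suffices to show that $c=\varphi(a\lambda_t)$ lies in $\cJ$ for every contraction $a\in\cC$ and every $t\ne e$. Suppose that $\sigma(cc^*)>0$ for some $\sigma$ in a minimal set $\Omega\subseteq\Sigma_0$. By minimality and compactness, there are a finite set $K\subseteq\Gamma$ and $\delta>0$ such that
\[
\sum_{k\in K}\sigma'(k.(cc^*))\ge\delta\qquad(\sigma'\in\Omega).
\]
Let $s_1,\ldots,s_m\in\Gamma$, and apply this to the traces $x\mapsto\sigma(s_j.x)$. Since $\sigma$ is amenable and $s.c=\varphi((s.a)\lambda_{sts^{-1}})$, Lemma \ref{lem:estimate} gives
\begin{align*}
\delta&\le\sum_{k\in K}\frac1m\sum_{j=1}^m\sigma\big((s_jk.c)(s_jk.c)^*\big)\\
&\le\sum_{k\in K}\Big\|\frac1m\sum_{j=1}^m(s_jk.c)\otimes\overline{s_jk.c}\Big\|
\le\sum_{k\in K}\Big\|\frac1m\sum_{j=1}^m\lambda_{s_j(ktk^{-1})s_j^{-1}}\Big\|.
\end{align*}
This contradicts \eqref{eq:powers} for $F=\{ktk^{-1}:k\in K\}$ and $\epsilon=\delta/|K|$.
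\end{proof}

We keep the hypotheses and notation of Proposition \ref{prop:target} through the proofs of Theorems \ref{thm:maps} and \ref{thm:main}. Recall that a unital complete contraction on an operator system is ucp.

\begin{lemma}\label{lem:mult}
Let $\Cl\subseteq\cB\subseteq\cC\rtimes_r\Gamma$ be an intermediate algebra, and let $\theta:\cB\to\cA\rtimes_r\Gamma$ be a $*$-homomorphism fixing $\Cl$ pointwise. Let $\varphi:\cC\rtimes_r\Gamma\to\cL$ be any equivariant ucp extension of $R\circ\bE\circ\theta$, and put $\psi=q\circ\varphi|_{\cC}$. Then $\psi$ is multiplicative on $C^*(\bE(\cB))$, and
\begin{equation}\label{eq:psi}
\psi(\bE(b))=\iota(\bE(\theta(b)))\qquad(b\in\cB).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:psi} follows from Proposition \ref{prop:target}(c). Applied to $b\lambda_t^*$, it gives $\psi(b_t)=\iota(\theta(b)_t)$. Applied to $bb^*$, together with \eqref{eq:parseval}, it gives
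\[
\sum_t\psi\big(b_t(b_t)^*\big)=\iota\Big(\sum_t\theta(b)_t(\theta(b)_t)^*\Big)=\sum_t\psi(b_t)\psi(b_t)^*.
\]
By the Schwarz inequality, each term on the left dominates the corresponding term on the right. So the terms are equal. Taking $t=e$, we get $\psi(xx^*)=\psi(x)\psi(x)^*$ for every $x\in\bE(\cB)$. Since $\bE(\cB)$ is self-adjoint, it is contained in the multiplicative domain of $\psi$, which is a $C^*$-algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maps}]
We may assume that $\|\Phi\|_{cb}=1$. The map $R\circ\bE\circ\Phi$ is equivariant, so it extends to an equivariant complete contraction $\varphi:\cC\rtimes_r\Gamma\to\cL$. Put $\psi=q\circ\varphi|_{\cC}$. By Proposition \ref{prop:target}(c),
\[
\psi(\bE(b))=\iota(\bE(\Phi(b)))\qquad(b\in\cS).
\]
Since $\iota$ is completely isometric, $\phi=\iota^{-1}\circ\psi$ is a well-defined complete contraction $\bE(\cS)\to\cA$ with $\phi\circ\bE=\bE\circ\Phi$. This identity determines $\phi$ and shows that it is equivariant. Applied to $b\lambda_t^*$, it yields $\phi(b_t)=\Phi(b)_t$.

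If $\cS$ is an intermediate algebra and $\Phi$ is a unital $*$-homomorphism, then $\psi$ is a $*$-homomorphism on $C^*(\bE(\cS))$ by Lemma \ref{lem:mult}. It maps the generators, and hence this whole algebra, into $\iota(\cA)$. So $\iota^{-1}\circ\psi$ is the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $\Psi:\hB\to\bB(\cK)$ be a ucp map which is completely isometric on $\cB$. Write $\cD=\bB(\ell^2(\Gamma,\cH))$, with $\Gamma$ acting by $\mathrm{Ad}\,\lambda$. By Arveson's theorem, the inverse of $\Psi|_{\cB}$ extends to a ucp map $\kappa:\bB(\cK)\to\cD$, and $\kappa\circ\Psi$ extends to a ucp map $\Phi:\cA\rtimes_r\Gamma\to\cD$. The map $\Phi$ is the identity on $\cB$, so it is a $\Cl$-bimodule map. It is enough to prove that $\Phi$ is completely isometric on $\hB$.

By Proposition \ref{prop:target}(a), the map $R\circ\bE:\cA\rtimes_r\Gamma\to\cL$ extends to an equivariant ucp map $S:\cD\to\cL$. Apply Lemma \ref{lem:mult} to $\varphi=S\circ\Phi$, with $\theta$ the inclusion of $\cB$. Both $\psi$ and $\iota$ are $*$-homomorphisms on $\cA_{\cB}$, and they agree on $\bE(\cB)$. So they agree on $\cA_{\cB}$. Proposition \ref{prop:target}(c) now gives
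\begin{equation}\label{eq:recover}
q(S(\Phi(y)))=\psi(\bE(y))=\iota(\bE(y))\qquad(y\in\hB).
\end{equation}

For a finite set $F\subseteq\Gamma$, define
\[
S_F:\cD\to\mathbb{M}_F(\cL/\cJ),\qquad S_F(z)=\big[q(S(\lambda_g^*z\lambda_h))\big]_{g,h\in F}.
\]
This map is completely positive. It is unital because $S(\lambda_t)=0$ for $t\ne e$. By \eqref{eq:recover} and the bimodule property of $\Phi$,
\[
S_F(\Phi(y))=\big[\iota(\bE(\lambda_g^*y\lambda_h))\big]_{g,h\in F}\qquad(y\in\hB).
\]
As $\iota$ is injective, the norm of this matrix is the norm of the compression of $y$ to $\ell^2(F,\cH)$. Taking the supremum over $F$, we get $\|y\|\le\|\Phi(y)\|$. The same argument applies to matrices over $\hB$. Thus $\cB\subseteq\hB$ is essential.

Replacing $\cB$ by $\cA_{\cB}\rtimes_r\Gamma$ does not change $\hB$, so the second inclusion is essential too.

(ii) A conditional expectation $P$ onto $\cB$ is a completely contractive $\Cl$-bimodule map. By Theorem \ref{thm:maps}, $P(a)_t=\phi(a_t)=0$ for $a\in\cA$ and $t\ne e$. Hence $P(\cA)\subseteq\cA\cap\cB$, and
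\[
\cB=P(\cA\rtimes_r\Gamma)\subseteq(\cA\cap\cB)\rtimes_r\Gamma\subseteq\cB.
\]
It follows that $\cA_{\cB}=\cA\cap\cB$ and $\cB=\cA_{\cB}\rtimes_r\Gamma$.
\end{proof}

For von Neumann algebras with an invariant state, Lemma \ref{lem:estimate} can be applied directly, and a weaker condition on the group suffices.

\begin{theorem}\label{thm:vN}
Let a group $\Gamma$ with trivial amenable radical act on an injective von Neumann algebra $\cM$, preserving a faithful normal state. Let $L(\Gamma)\subseteq\cN\subseteq\cM\rtimes\Gamma$ be a von Neumann algebra which is the range of a normal conditional expectation; this is automatic if the state is a trace. Then $\cN=(\cN\cap\cM)\rtimes\Gamma$.
\end{theorem}

\begin{proof}
Let $\xi$ be the GNS vector of the state, with modular operator $\Delta$ and modular conjugation $J$. By Connes' theorem $\cM$ is semidiscrete, so $x\otimes\overline{y}\mapsto xJyJ$ is continuous for the minimal tensor norm \cite[Sections 3.8 and 9.3]{BO}. Hence $\omega(x\otimes\overline y)=\langle xJyJ\xi,\xi\rangle$ defines a state on $\cM\otimes\overline{\cM}$. It is invariant under the diagonal action, and
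\[
\omega(c\otimes\overline c)=\|\Delta^{1/4}c^*\xi\|^2>0\qquad(c\neq0).
\]

Let $P$ be the expectation onto $\cN$, let $a\in\cM$ be a contraction, and let $t\ne e$. Put $c=\bE(P(a\lambda_t))$. Lemma \ref{lem:estimate}, applied to $\bE\circ P$ on $\cM\rtimes_r\Gamma$, gives
\[
\omega(c\otimes\overline c)=\frac1m\sum_{j=1}^m\omega\big(s_j.c\otimes\overline{s_j.c}\big)\le\Big\|\frac1m\sum_{j=1}^m\lambda_{s_jts_j^{-1}}\Big\|
\]
for all $s_1,\ldots,s_m\in\Gamma$. By \eqref{eq:powers} for $F=\{t\}$, we get $c=0$. Thus $P(\cM)\subseteq\cN\cap\cM$, and the result follows from the normality of $P$.
\end{proof}

\section{Examples}

We first list actions covered by our theorems. We then show that the hypotheses on the group and on the traces cannot be dropped.

\subsection{Tracially recurrent actions}

\begin{prop}\label{prop:examples}
The action $\Gamma\curvearrowright\cA$ is tracially recurrent in each of the following cases.
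\begin{enumerate}
\item $\cA$ is $\Gamma$-simple and has an amenable tracial state.
\item $\cA$ has a faithful invariant amenable tracial state.
\item $\cA=C(X)$, and the union of the minimal subsets of $X$ is dense.
\end{enumerate}
\end{prop}

\begin{proof}
In case (1), the set of amenable traces contains a minimal set $T$. The ideal $\{a:\tau(aa^*)=0\text{ for all }\tau\in T\}$ is closed, invariant and proper, so it is zero. In case (2) use the given trace, and in case (3) use point evaluations.
\end{proof}

Case (2) includes every action on a compact space with an invariant probability measure of full support, such as the full shift.

\subsection{Groups which are not $C^*$-simple}

The counterexamples in this section all come from the following observation.

\begin{lemma}\label{lem:flip}
Let $\theta$ be an automorphism of $\cA\rtimes_r\Gamma$ with $\theta^2=\id$ which fixes $\Cl$ pointwise. Suppose that $\theta(a)=a'\lambda_t$ for some non-zero $a,a'\in\cA$ and some $t\ne e$. Then the fixed point algebra $\cB$ of $\theta$ is an intermediate algebra and the range of a conditional expectation. It is not the crossed product of an invariant subalgebra, and it is not essential in $\hB$.
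\end{lemma}

\begin{proof}
The map $P=(\id+\theta)/2$ is a conditional expectation onto $\cB$. We have $a+a'\lambda_t\in\cB$, while $\bE(a+a'\lambda_t)=a\notin\cB$. So $\cB$ is not a crossed product of an invariant subalgebra. Moreover, $P$ annihilates the non-zero element $a-a'\lambda_t$ of $\hB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Theorem \ref{thm:main} and Proposition \ref{prop:examples} show that (1) implies (2) and (3). Suppose that $\Gamma$ is not $C^*$-simple. We construct one action for which both (2) and (3) fail.

Let $Z$ be the Furstenberg boundary of $\Gamma$. The action on $Z$ is minimal, the stabilizers $\Gamma_z$ are amenable, and the fixed point set $Z^r$ of each $r\in\Gamma$ is clopen. Since $\Gamma$ is not $C^*$-simple, $Z^t\neq\emptyset$ for some $t\ne e$. See \cite{KK,BKKO} for these facts.

Let $\Gamma$ act on the UHF algebra $\cD=\bigotimes_{\Gamma\times\mathbb{N}}\mathbb{M}_2$ by shifting the first index. Every $s\neq e$ moves a central sequence, so the action is outer. Put $\cR=\cD\rtimes_r\Gamma$, with canonical unitaries $u_s$. Let $\cA\subseteq C(Z)\otimes\cR\otimes\cD$ be generated by $C(Z)\otimes\cD\otimes\cD$ and the elements
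\[
v_r=1_{Z^r}\otimes u_r\otimes1\qquad(r\in\Gamma).
\]
Represent $C(Z)$ on $\ell^2(Z)$ by multiplication, and let $\pi$ be the permutation representation of $\Gamma$ on $\ell^2(Z)$. The unitaries
\[
w_s=\pi_s\otimes u_s\otimes u_s\in\bB(\ell^2(Z))\otimes\cR\otimes\cR
\]
normalize $\cA$, since $w_sv_rw_s^*=v_{srs^{-1}}$. This defines an action on $\cA$. The faithful expectation $\id\otimes\id\otimes\bE$ fixes $\cA$ and annihilates $\cA w_s$ for $s\ne e$. Hence $C^*(\cA,w_s:s\in\Gamma)$ is the reduced crossed product $\cA\rtimes_r\Gamma$, with $\lambda_s=w_s$.

Evaluation at $z\in Z$ maps $\cA$ onto $(\cD\rtimes_r\Gamma_z)\otimes\cD$. This algebra is nuclear and has a tracial state, so $\cA$ has an amenable trace. It is also simple, by Kishimoto's theorem on outer actions \cite{Kis}. Therefore a non-zero closed ideal $I$ of $\cA$ contains a positive element $x$ with $x(z)=1$ for some $z$. Then $2x$ dominates a non-zero positive function in $C(Z)$, which must lie in $I$. If $I$ is invariant, the minimality of $Z$ gives $I=\cA$. So $\cA$ is $\Gamma$-simple.

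Let $\theta$ interchange the two copies of $\cR$. It fixes each $w_s$ and preserves $C(Z)\otimes\cD\otimes\cD$. Since $1_{Z^r}\pi_r=1_{Z^r}$, we have
\[
\theta(v_r)=1_{Z^r}\otimes1\otimes u_r=v_r^*w_r.
\]
Thus $\theta$ restricts to an automorphism of $\cA\rtimes_r\Gamma$, and Lemma \ref{lem:flip} applies with $a=v_t\ne0$.
\end{proof}

\subsection{Algebras without amenable traces}

\begin{prop}\label{prop:notrace}
Let $\Gamma$ be a non-trivial $C^*$-simple group, and let $\cA$ be either $\Cl$ or a unital Kirchberg algebra. Then both conclusions of Theorem \ref{thm:main} fail for some action $\Gamma\curvearrowright\cA$.
\end{prop}

\begin{proof}
For the conjugation action on $\cA=\Cl$, the crossed product is $\Cl\otimes\Cl$, with $\cA$ as the first factor and canonical unitaries $\lambda_s\otimes\lambda_s$. The flip sends $\lambda_t\otimes1$ to $(\lambda_t^*\otimes1)(\lambda_t\otimes\lambda_t)$, so Lemma \ref{lem:flip} applies.

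Next, note that $\Gamma$ is infinite. Index the generating isometries of $\cO_\infty$ as $S_{g,i}$, with $g\in\Gamma$ and $i\in\{1,2\}$, and let $s.S_{g,i}=S_{sg,i}$. Then $\cO_\infty\rtimes_r\Gamma$ is generated by $\Cl$ and the isometries $T_i=S_{e,i}$, which satisfy
\[
T_i^*xT_j=\delta_{ij}\tau_0(x)1\qquad(x\in\Cl),
\]
where $\tau_0$ is the canonical trace. The universal $C^*$-algebra for these relations is the Toeplitz--Pimsner algebra of the correspondence $(\ell^2(\Gamma)\oplus\ell^2(\Gamma))\otimes\Cl$. It is simple by Kumjian's theorem \cite{Kum}, because $\lambda\oplus\lambda$ is faithful on $\Cl$ and its range contains no non-zero compact operator. So it coincides with $\cO_\infty\rtimes_r\Gamma$.

Fix $t\neq e$. The elements $T_2\lambda_t$ and $T_1\lambda_t^*$ satisfy the same relations as $T_1$ and $T_2$. Hence there is an endomorphism $\theta$ fixing $\Cl$ pointwise with $\theta(T_1)=T_2\lambda_t$ and $\theta(T_2)=T_1\lambda_t^*$. Clearly $\theta^2=\id$. A unital Kirchberg algebra $\cA$ is isomorphic to $\cA\otimes\cO_\infty$ \cite{KP}. Let $\Gamma$ act on the second factor, and apply Lemma \ref{lem:flip} to $\id\otimes\theta$.
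\end{proof}

\begin{cor}
Let $\Gamma$ be a non-trivial $C^*$-simple group, and let $\cA$ be a unital, simple, separable, nuclear, $\mathcal{Z}$-stable $C^*$-algebra. The conclusions of Theorem \ref{thm:main} hold for every action $\Gamma\curvearrowright\cA$ if and only if $\cA$ has a tracial state.
\end{cor}

\begin{proof}
If $\cA$ has a trace, use Proposition \ref{prop:examples}. Otherwise $\cA$ is a Kirchberg algebra \cite{Ror}, and Proposition \ref{prop:notrace} applies.
\end{proof}

\section*{Appendix: A minimal action with an intermediate algebra which is not a crossed product}

The following elementary example shows that Theorem \ref{thm:main}(i) cannot be improved to an equality, even for a hyperbolic group. It also shows that the expectation in Theorem \ref{thm:main}(ii) is needed.

Let $\Gamma=\mathbb{F}_2=\langle a,b\rangle$ act on the space $X$ of infinite reduced words. This action is minimal and amenable. Put $\Lambda=\langle a\rangle$. Define two representations $\pi_\pm$ of $C(X)\rtimes_r\Gamma$ on $\ell^2(\Gamma/\Lambda)$ by
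\[
\pi_\pm(\lambda_s)\delta_{g\Lambda}=\delta_{sg\Lambda},\qquad\pi_\pm(f)\delta_{g\Lambda}=f(ga^{\pm\infty})\delta_{g\Lambda}.
\]
Then $\cB=\{y:\pi_+(y)=\pi_-(y)\}$ is an intermediate algebra.

Let $p\in C(X)$ be the indicator function of the words beginning with the letter $a$. Every coset other than $\Lambda$ has a representative $g$ ending in $b^{\pm1}$, and then $ga^{\infty}$ and $ga^{-\infty}$ have the same first letter. Hence $\pi_+(p)-\pi_-(p)$ is the rank one projection onto $\delta_\Lambda$. This vector is fixed by $a$, so $p-p\lambda_a\in\cB$. However, $\bE(p-p\lambda_a)=p\notin\cB$. Therefore $\cB$ is not the crossed product of an invariant subalgebra of $C(X)$.

\begin{thebibliography}{99}

\bibitem{Amr} T. Amrutam, \emph{On intermediate subalgebras of $C^*$-simple group actions}, with an appendix by T. Amrutam and Y. Jiang, Int. Math. Res. Not. (2021), 16193--16204; arXiv:1811.11381.

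\bibitem{AGG} T. Amrutam, E. Glasner and Y. Glasner, \emph{Crossed products of dynamical systems; rigidity vs. strong proximality}, preprint, 2024.

\bibitem{AHO} T. Amrutam, Y. Hartman and H. Oppelmayer, \emph{On the amenable subalgebras of group von Neumann algebras}, J. Funct. Anal. 288 (2025).

\bibitem{AHS} T. Amrutam, I. Hirshberg and A. Seth, \emph{Freeness conditions for intermediate $C^*$-algebras of crossed products}, arXiv:2311.01524.

\bibitem{AK} T. Amrutam and M. Kalantar, \emph{On simplicity of intermediate $C^*$-algebras}, Ergodic Theory Dynam. Systems 40 (2020), 3181--3187.

\bibitem{BKKO} E. Breuillard, M. Kalantar, M. Kennedy and N. Ozawa, \emph{$C^*$-simplicity and the unique trace property for discrete groups}, Publ. Math. IH\'ES 126 (2017), 35--71.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

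\bibitem{CF} I. Chifan and Z. Flood, \emph{Intermediate subalgebras of cross-product von Neumann algebras arising from weakly compact actions}, arXiv:2610.33320.

\bibitem{Haa} U. Haagerup, \emph{A new look at $C^*$-simplicity and the unique trace property of a group}, Operator Algebras and Applications, Abel Symp. 12, Springer, 2016.

\bibitem{Ham} M. Hamana, \emph{Injective envelopes of operator systems}, Publ. Res. Inst. Math. Sci. 15 (1979), 773--785.

\bibitem{HLB} C. Houdayer and C. Le Bars, \emph{The noncommutative topological factor theorem for rank-one product lattices}, arXiv:2608.07421.

\bibitem{KK} M. Kalantar and M. Kennedy, \emph{Boundaries of reduced $C^*$-algebras of discrete groups}, J. Reine Angew. Math. 727 (2017), 247--267.

\bibitem{Ken} M. Kennedy, \emph{An intrinsic characterization of $C^*$-simplicity}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 1105--1119.

\bibitem{KS} M. Kennedy and C. Schafhauser, \emph{Noncommutative boundaries and the ideal structure of reduced crossed products}, Duke Math. J. 168 (2019), 3215--3260.

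\bibitem{KP} E. Kirchberg and N. C. Phillips, \emph{Embedding of exact $C^*$-algebras in the Cuntz algebra $\mathcal{O}_2$}, J. Reine Angew. Math. 525 (2000), 17--53.

\bibitem{Kis} A. Kishimoto, \emph{Outer automorphisms and reduced crossed products of simple $C^*$-algebras}, Comm. Math. Phys. 81 (1981), 429--435.

\bibitem{Kum} A. Kumjian, \emph{On certain Cuntz--Pimsner algebras}, Pacific J. Math. 217 (2004), 275--289.

\bibitem{Ror} M. R{\o}rdam, \emph{The stable and the real rank of $\mathcal{Z}$-absorbing $C^*$-algebras}, Internat. J. Math. 15 (2004), 1065--1084.

\bibitem{Suz17} Y. Suzuki, \emph{Group $C^*$-algebras as decreasing intersection of nuclear $C^*$-algebras}, Amer. J. Math. 139 (2017), 681--705.

\bibitem{Suz20} Y. Suzuki, \emph{Complete descriptions of intermediate operator algebras by intermediate extensions of dynamical systems}, Comm. Math. Phys. 375 (2020), 1273--1297.

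\end{thebibliography}

\end{document}
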